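# Robust preconditioning by spatially varying congruence for heterogeneous multiple-network poroelasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** For constant material parameters, the $J$ pressures in the multiple-network poroelasticity (MPET) equations can be decoupled by a congruence, which gives a robust preconditioner based on $J$ scalar elliptic solves. We treat spatially varying parameters. Using a redundant, spatially varying change of variables, we construct a preconditioner with at most $J^2$ scalar solves that is robust with respect to the mesh size, the time step, and arbitrary jumps in the exchange, storage and Biot–Willis coefficients. Its set-up takes fewer than $J^3/2$ scalar solves. A second construction has a condition number that is polynomial in $J$. The conductivities enter the bounds only through a factor $\rho$ that measures how much their spatial profiles differ between networks. We prove that linear growth in $\rho$ is unavoidable for preconditioners of this form with a fixed number of solves, already for two networks.

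## 1. Introduction

The subject of this paper is the preconditioning of the MPET equations in heterogeneous media. These equations describe an elastic solid permeated by $J$ interacting fluid networks [1]. The displacement $u$ and the pressures $p=(p_1,\dots,p_J)$ satisfy, in $\Omega\subset\mathbb R^d$,

$$
\begin{aligned}
-\operatorname{div}\big(2\mu\varepsilon(u)+(\lambda\operatorname{div}u-\alpha\cdot p)\mathbb I\big)&=f,\\
s_j\dot p_j+\alpha_j\operatorname{div}\dot u-\operatorname{div}K_j\nabla p_j+\textstyle\sum_i\xi_{ij}(p_j-p_i)&=g_j .
\end{aligned}\tag{1.1}
$$

Here $\mu,\lambda>0$ are the Lamé parameters, $\alpha_j$ the Biot–Willis coefficients, $s_j\ge0$ the storage coefficients, $\xi_{ij}=\xi_{ji}\ge0$ the exchange coefficients, and $K_j$ the symmetric positive definite conductivities. All of them may depend on $x$. The stationary pressure equations are the multi-compartment Darcy (MPT) equations.

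The total pressure formulation of (1.1) was analyzed in [9], following the case $J=1$ in [8]. Hong et al. [5] obtained stability and norm-equivalent preconditioners, uniform in the parameters and in $J$, for a flux-based formulation. General frameworks for finding such norms are given in [4, 6]. For MPET, the resulting blocks couple the networks.

Piersanti, Lee, Thompson, Mardal and Rognes [11] removed this coupling by diagonalizing two $J\times J$ matrices simultaneously by congruence. Their result, as stated in the arXiv version, requires constant parameters, a bound $2\mu\le M_0\lambda$, and an upper bound on the storage coefficients. Its constants depend on $J$ and on the transformation matrix. They leave the case of spatially varying parameters open.

Two other results are related. Bhattacharjee [2] characterizes when a fixed subspace correction is robust for several semidefinite penalties, on a fixed mesh. Kyng et al. [7] give nearly linear time algebraic solvers for block diagonally dominant matrices, a class that contains the graph operator of Lemma 3.1 below. Neither reduces the coupled problem to a mesh-independent number of scalar problems.

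We give such a reduction and determine its limits. Choose constants $k_j>0$ and $\rho\ge1$, and a positive definite tensor field $\mathbb K$, such that

$$
k_j\mathbb K(x)\preceq K_j(x)\preceq\rho\,k_j\mathbb K(x),\qquad j=1,\dots,J. \tag{1.2}
$$

This is always possible. We can take $\rho=1$ when the networks share a spatial profile, however rough that profile is and however different the $k_j$ are. We prove the following for the pressure block, with no restriction on the size or contrast of the other coefficients.

1. An explicit preconditioner with at most $J^2$ scalar solves has condition number at most $C(J)\rho$, uniformly in the mesh size (Theorem 3.3(a)).
2. With at most $8J^2$ scalar solves, one can achieve $C(J)=O(J^4)$ (Theorem 3.3(b)).
3. For some two-network problems, every preconditioner made of a pointwise change of variables and $m$ independent scalar solves has condition number at least $\rho/(Cm^4)$ (Theorem 3.7).

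Theorem 4.2 transfers the upper bounds to the full MPET system. For constant parameters, the same argument removes the two parameter restrictions of [11], together with the dependence on $J$ and on the transformation (Corollary 4.3).

Section 2 collects notation and tools. Section 3 treats the pressure equations, Section 4 the MPET system, and Section 5 lists what remains open.

## 2. Preliminaries

### 2.1. Notation

Let $\Omega$ be a bounded Lipschitz polyhedron, $d=2,3$, with a conforming simplicial mesh. All coefficients, including $\mathbb K$, are constant on each cell and may jump arbitrarily between cells. Let $W\subset H^1_0(\Omega)$ be a Lagrange finite element space and let $Q=W^J$. Functions in these spaces are identified with their nodal values.

For a symmetric operator $A$ we write $A[p,v]=\langle Ap,v\rangle$ and $A[p]=A[p,p]$. The symbol $\preceq$ is the semidefinite order, $\|\cdot\|_F$ is the Frobenius norm, and $\kappa$ is the ratio of the largest to the smallest modulus in the spectrum. We set $\|q\|_\omega^2=\int_\Omega\omega q^2$. The letter $C$ denotes absolute constants.

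We let $S=\operatorname{diag}(s_j)$ and define the exchange matrix $E$ by $w\cdot Ew=\sum_{i<j}\xi_{ij}(w_i-w_j)^2$.

### 2.2. Congruence preconditioners

A nodal function $\theta$ with values in $\mathbb R^J$ defines a map $W\to Q$ by $(\theta w)_x=\theta_xw_x$.

**Definition 2.1.** A *congruence preconditioner of length $m$* is a positive definite operator
$$
B=\sum_{a=1}^m\theta_aG_a\theta_a^T,
$$
where each $G_a:W^*\to W$ is symmetric and positive semidefinite.

In [11], $m=J$ and the $\theta_a$ are the columns of a constant matrix. If $\Phi$ is a nodal function with values in $\mathbb R^{J\times J}$ and $H$ is a scalar operator acting on each component, then $\Phi H^{-1}\Phi^T$ is a sum of $J$ terms of this kind. We use the standard estimate for additive preconditioners; see [13].

**Lemma 2.2.** *Let $A$ and $H_k$ be positive definite and let $B=\sum_k\Phi_kH_k^{-1}\Phi_k^T$. Suppose that $A[\Phi_kw]\le\omega_kH_k[w]$ for all $w$, and that each $p$ has a decomposition $p=\sum_k\Phi_kw_k$ with $\sum_kH_k[w_k]\le C_0A[p]$. Then the spectrum of $BA$ lies in $[C_0^{-1},\sum_k\omega_k]$.*

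Indeed, $B^{-1}[p]$ is the minimum of $\sum_kH_k[w_k]$ over all decompositions of $p$. This gives the lower bound directly and the upper bound by the Cauchy–Schwarz inequality.

### 2.3. Matrix fields on a graph

Consider a finite connected graph with weights $c_{xy}=c_{yx}\ge0$. A *field* is a function on its nodes with values in $\mathbb R$, $\mathbb R^J$ or $\mathbb R^{J\times J}$. Products, traces, matrix functions and inequalities of fields are taken node by node. A scalar or symmetric matrix field $X$ defines the form $X[p,v]=\sum_xv_x\cdot X_xp_x$.

The graph Laplacian $(Lw)_x=\sum_yc_{xy}(w_x-w_y)$ acts entrywise. In particular, $LX$ is a matrix field when $X$ is. If $\gamma\ge0$ is a nonzero scalar field, then $L+\gamma$ is a nonsingular M-matrix. Hence

$$
(L+\gamma)^{-1}\text{ has nonnegative entries, and }(L+\gamma)^{-1}\gamma=1. \tag{2.1}
$$

Orient each edge $e=(x,y)$, and put $\delta w=w_x-w_y$ and $\bar w=(w_x+w_y)/2$. Then $L[p,v]=\sum_ec_e\,\delta p\cdot\delta v$. For a symmetric matrix field $X$, direct expansion gives

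$$
\delta(Xp)=\bar X\,\delta p+\delta X\,\bar p,\qquad
(LX)[p,v]=\sum_ec_e\big(\delta v\cdot\delta X\,\bar p+\bar v\cdot\delta X\,\delta p\big). \tag{2.2}
$$

Define the positive semidefinite field $\mathcal E(X)_x=\frac12\sum_yc_{xy}(X_x-X_y)^2$. By convexity,

$$
\sum_ec_e|\delta X\,\bar w|^2\le\mathcal E(X)[w],\qquad
\sum_ec_e\|\delta X\|_F^2|\bar w|^2\le(\operatorname{tr}\mathcal E(X))[w]. \tag{2.3}
$$

Thus, if the spectral norm of $X$ is at most $\ell$ at every node,

$$
L[Xw]\le2\ell^2L[w]+2\mathcal E(X)[w]. \tag{2.4}
$$

The next lemma is a matrix form of Caccioppoli's inequality. It replaces any smoothness assumption on the change of variables.

**Lemma 2.3.** *Let $H=L+\gamma$ with $\gamma\ge0$, and let $r\ge1$. Suppose that the matrix fields $0\preceq X\preceq I$ and $\Lambda\succeq0$ satisfy*
$$
\|X\|_F^2\le r,\qquad \operatorname{tr}(X\,LX)+\operatorname{tr}(X\Lambda X)\le r\gamma .
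$$
*Let $f:[0,1]\to\mathbb R$ have supremum norm and Lipschitz constant at most $\ell$. Then, for all vector fields $w$:*

*(i) $z[w]\le4rH[w]$, where $z=\operatorname{tr}(\mathcal E(X)+X\Lambda X)$;*

*(ii) $H[f(X)w]\le10r\ell^2H[w]$;*

*(iii) if $f(0)=0$, then $(L+\Lambda)[f(X)w]\le10r\ell^2H[w]$.*

The proof is in Appendix A.

## 3. Preconditioning the pressure equations via spatially varying congruence

### 3.1. The pressure equations in operator form

Let $\tau>0$, and let $\Xi$ be any cellwise constant, positive semidefinite $J\times J$ matrix function. Define

$$
A_P[p]=\tau\sum_{j=1}^J\int_\Omega K_j\nabla p_j\cdot\nabla p_j+\int_\Omega p\cdot\Xi p,\qquad p\in Q. \tag{3.1}
$$

The MPT equations correspond to $\tau=1$ and $\Xi=E$. The choice of $\Xi$ for MPET is made in (4.2).

Let $\sigma$ bound the ratio of the largest to the smallest nonzero eigenvalue of every element mass matrix and of every element stiffness matrix of $\mathbb K$. For scalar $\mathbb K$, the constant $\sigma$ depends only on the polynomial degree and the shape regularity of the mesh. For a tensor, shape regularity is measured on each cell in the metric $\mathbb K^{-1}$.

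We first pass to a graph by an element-by-element comparison, in the manner of [3].

**Lemma 3.1.** *Let $D=\operatorname{diag}(\sqrt{\tau k_j})$. There are a graph Laplacian $L$ on the interior nodes and a matrix field $\Gamma\succeq0$ such that $A=L+\Gamma$ satisfies*
$$
A[Dp]\le A_P[p]\le\sigma\rho\,A[Dp].
$$

*Proof.* Let $a_T$ and $m_T$ be the smallest nonzero eigenvalues of the stiffness and mass matrices on a cell $T$ with $n_T$ nodes. Set
$$
c_{xy}=\sum_{T\ni x,y}\frac{a_T}{n_T},\qquad
\Gamma_x=\sum_{T\ni x}m_TD^{-1}\Xi|_TD^{-1}+\Big(\sum_{y\in\partial\Omega}c_{xy}\Big)I .
$$
The kernel of an element stiffness matrix consists of the constants. The squared Euclidean distance from a nodal vector $w$ to this kernel is $n_T^{-1}\sum_{\{x,y\}\subset T}(w_x-w_y)^2$. Apply the eigenvalue bounds on each cell, use (1.2), and sum. ∎

In particular, $A$ is positive definite. We assume that the graph is connected, since its components can be treated separately.

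A constant change of variables does not suffice, even when $\rho=1$. The obstruction is a kernel condition of the type studied in [2].

**Example 3.2.** Let $J=2$, $K_1=K_2=\tau=1$ and $\Xi=S+E$. Take disjoint subdomains $\Omega_1,\Omega_2,\Omega_3$, each containing the support of a basis function $\phi_i$. Let $s_1=t$ on $\Omega_1$, $s_2=t$ on $\Omega_2$ and $\xi_{12}=t$ on $\Omega_3$, and let these coefficients vanish elsewhere. The kernels of $\Xi$ on the three subdomains are spanned by $z_1=(0,1)$, $z_2=(1,0)$ and $z_3=(1,1)/\sqrt2$.

Suppose that $B$ has length two, with constant unit vectors $\theta_1,\theta_2$, and that $A_P\preceq B^{-1}\preceq\kappa A_P$. One of the lines $\mathbb Rz_i$ makes an angle of at least $\pi/8$ with both $\theta_1$ and $\theta_2$. Write $z_i=b_1\theta_1+b_2\theta_2$, so that $\max|b_a|\ge1/2$. Then
$$
\kappa A_P[z_i\phi_i]\ge\sum_aB^{-1}[b_a\theta_a\phi_i]\ge\sum_aA_P[b_a\theta_a\phi_i]\ge\frac t4\sin^2\frac\pi8\int_\Omega\phi_i^2 .
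$$
Since $A_P[z_i\phi_i]$ does not depend on $t$, the condition number grows at least linearly in $t$.

**Theorem 3.3.** *Let $A=L+\Gamma$ be positive definite, with $\Gamma\succeq0$ arbitrary. There are preconditioners of the form*
$$
B=\sum_{k=1}^n\Phi_k(L+\gamma_k)^{-1}\Phi_k^T,
$$
*with matrix fields $\Phi_k$ and scalar fields $\gamma_k\ge0$, of each of the following two kinds.*

*(a) We have $n\le J$, and the spectrum of $BA$ lies in $[(CJ)^{-8J},\,2^J]$. The fields are computed by fewer than $J^3/2$ scalar solves, together with matrix operations at nodes and edges.*

*(b) We have $n\le8J$, and the spectrum of $BA$ lies in $[(CJ^2)^{-1},\,CJ^2]$.*

*Consequently, in the setting of Lemma 3.1, $B_P=D^{-1}BD^{-1}$ is a congruence preconditioner of length $nJ$, and*
$$
\kappa(B_PA_P)\le(CJ)^{8J}\sigma\rho\quad\text{in case (a)},\qquad \kappa(B_PA_P)\le CJ^4\sigma\rho\quad\text{in case (b)}.
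$$

The last assertion follows at once from Lemma 3.1. We prove (a) and (b) in the next two subsections.

### 3.2. An explicit change of variables

Each step of the construction treats the strongest directions of $\Gamma$ with one scalar operator. It then passes to a new field that has one more eigenvalue comparable to its trace.

Put $\epsilon=1/(12J^2)$. Let $f$ be continuous, equal to $1$ on $[0,\epsilon/2]$, equal to $0$ on $[\epsilon,1]$, and affine in between. Given $\Gamma\succeq0$ with $\gamma=\operatorname{tr}\Gamma\not\equiv0$, solve the $J(J+1)/2$ scalar problems

$$
LN+\gamma N=\Gamma. \tag{3.2}
$$

By (2.1), $N\succeq0$ and $\operatorname{tr}N=1$. Let $\Pi$ be the spectral projector of $N$ for the eigenvalues greater than $\epsilon/2$, and set

$$
F=f(N),\qquad Z=F\Gamma F+\mathcal E(F),\qquad \Gamma'=Z+(\operatorname{tr}Z)\,\Pi. \tag{3.3}
$$

To measure progress, let $\Sigma_k(X)$ be the sum of the $J-k+1$ smallest eigenvalues of a symmetric matrix $X$. By Ky Fan's principle, $\Sigma_k(X)$ is the minimum of $\operatorname{tr}(PX)$ over orthogonal projectors $P$ of rank $J-k+1$. In particular, $\Sigma_k$ is superadditive.

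**Lemma 3.4.** *Let $A=L+\Gamma$, which may be singular, and let $A'=L+\Gamma'$ and $H=L+\gamma$. Then:*

*(i) $A[Fw]\le2A'[w]$;*

*(ii) $H[p-Fp]+A'[p]\le CJ^8A[p]$;*

*(iii) if $\Sigma_k(\Gamma)\ge\operatorname{tr}\Gamma/(12J)$ at every node, then $\operatorname{rank}F\le J-k$ at every node. If also $k<J$, then $\Sigma_{k+1}(\Gamma')\ge\operatorname{tr}\Gamma'/(12J)$ at every node.*

*Proof.* Part (i) follows from (2.4), since $0\preceq F\preceq I$ and $Z\preceq\Gamma'$.

(ii) We have $\|N\|_F\le1$ and $\operatorname{tr}(N\,LN)\le\operatorname{tr}(N\Gamma)\le\gamma$. Thus Lemma 2.3 applies to $X=N$ with $r=1$ and $\Lambda=0$. By (3.2) and (2.2),
$$
H[Np,v]=L[Np,v]-(LN)[p,v]+\Gamma[p,v]
=\Gamma[p,v]+\sum_ec_e\big(\delta v\cdot\bar N\delta p-\bar v\cdot\delta N\,\delta p\big).
$$
The first two terms on the right total at most $A[p]^{1/2}A[v]^{1/2}$, and $A\preceq H$. By (2.3) and Lemma 2.3(i), the last term is at most $2L[p]^{1/2}H[v]^{1/2}$. Taking $v=Np$ gives

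$$
H[Np]\le9A[p]. \tag{3.4}
$$

Now $I-F=\psi(N)N$, where $\psi(t)=(1-f(t))/t$ has supremum norm and Lipschitz constant at most $4\epsilon^{-2}$. Lemma 2.3(ii) and (3.4) give

$$
H[p-Fp]\le C\epsilon^{-4}A[p]. \tag{3.5}
$$

The identity $(F_x-F_y)p_x=(F_xp_x-F_yp_y)-F_y(p_x-p_y)$ gives $\mathcal E(F)[p]\le2L[Fp]+2L[p]$. Hence
$$
Z[p]\le2A[Fp]+2A[p]\le6A[p]+4H[p-Fp].
$$
Finally, $\Pi\preceq4\epsilon^{-2}N^2$, and (A.1) gives $\operatorname{tr}Z\le\gamma+4\epsilon^{-2}\operatorname{tr}\mathcal E(N)$. By Lemma 2.3(i),
$$
((\operatorname{tr}Z)\Pi)[p]\le4\epsilon^{-2}(\operatorname{tr}Z)[Np]\le C\epsilon^{-4}H[Np].
$$
Together with (3.4) and (3.5), these bounds prove (ii).

(iii) By (2.1) and superadditivity, $\Sigma_k(N)\ge1/(12J)$. Thus $N$ has at least $k$ eigenvalues that are at least $\epsilon$ at each node. It follows that $\operatorname{rank}F\le J-k$ and $\operatorname{rank}\Pi\ge k$.

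Let $k<J$. Fix a node $x$, omit it from the notation, and put $z=\operatorname{tr}Z$. Since $\operatorname{tr}\Gamma'\le2Jz$, it suffices to show that $\Sigma_{k+1}(\Gamma')\ge z/6$. If $\operatorname{rank}\Pi\ge k+1$, this follows from $\Gamma'\succeq z\Pi$.

Otherwise $N$ has no eigenvalue in $(\epsilon/2,\epsilon)$, and $F=I-\Pi$ is a projector of rank $J-k$. For any node $y$, let $P_y$ be the orthogonal projector onto the range of $F_y$. Then $F_y^2\preceq P_y$, $(I-F_y)^2\succeq I-P_y$ and $\operatorname{tr}P_y\le\operatorname{tr}F$. Therefore
$$
\|(F-F_y)\Pi\|_F^2\le\operatorname{tr}(\Pi P_y)\le\operatorname{tr}\big(F(I-P_y)\big)\le\|(F-F_y)F\|_F^2 .
$$
Summing over $y$ with weights $c_{xy}$, and using $F\Pi=0$, we obtain $\operatorname{tr}(\Pi Z)\le\operatorname{tr}(FZ)$. Hence $\operatorname{tr}(FZ)\ge z/2$.

Let $P$ be any orthogonal projector of rank $J-k$. Then $\|P-F\|_F^2=2\operatorname{tr}(P\Pi)$, so
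$$
\sqrt{z/2}\le\|Z^{1/2}F\|_F\le\|Z^{1/2}P\|_F+\sqrt z\,\|P-F\|_F
=\sqrt{\operatorname{tr}(PZ)}+\sqrt{2z\operatorname{tr}(P\Pi)}\le\sqrt{3\operatorname{tr}(P\Gamma')} .
$$
Minimizing over $P$ completes the proof. ∎

*Proof of Theorem 3.3(a).* Start from $\Gamma_1=\Gamma$ and $\Phi_1=I$. Apply (3.2)–(3.3) to $\Gamma_k$ to obtain $F_k$ and $\Gamma_{k+1}=\Gamma_k'$, and put $\Phi_{k+1}=\Phi_kF_k$. Write $\gamma_k=\operatorname{tr}\Gamma_k$, $A_k=L+\Gamma_k$ and $H_k=L+\gamma_k$. By Lemma 3.4(i),

$$
A[\Phi_kw]\le2^{k-1}A_k[w]\le2^{k-1}H_k[w]. \tag{3.6}
$$

If some $\gamma_k$ vanishes identically, then (3.6) with constant $w$ shows that $\Phi_k=0$, and we stop. Otherwise we apply Lemma 3.4(iii) inductively. Its hypothesis is trivial for $k=1$, and we obtain $F_J=0$.

In both cases $\Phi_{n+1}=0$ for some $n\le J$. Since $F_J$ need not be computed, the set-up takes at most $(J-1)J(J+1)/2$ scalar solves. Telescoping and Lemma 3.4(ii) give
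$$
p=\sum_{k=1}^n\Phi_k(p-F_kp),\qquad H_k[p-F_kp]\le CJ^8A_k[p]\le(CJ^8)^kA[p].
$$
The result follows from (3.6) and Lemma 2.2. ∎

### 3.3. Polynomial dependence on the number of networks

The losses in Lemma 3.4 multiply from one step to the next. To avoid this, we construct pointwise multipliers that are exact contractions in the energy norm of $A$.

For a scalar field $\gamma\ge0$, let $M=M(\gamma)$ be the symmetric matrix field that solves the Lyapunov-type equation

$$
\mathcal L_\gamma M:=LM+\Gamma M+M\Gamma+\gamma M=\gamma I. \tag{3.7}
$$

The operator $\mathcal L_\gamma$ is symmetric in the Frobenius inner product. It is positive definite, since its quadratic form at $X$ is $\sum_j(L+2\Gamma+\gamma)[Xe_j]$. Thus $M(\gamma)$ is well defined and continuous in $\gamma$, and $M(0)=0$.

**Lemma 3.5.** *We have $0\preceq M(\gamma)\preceq I$ for all $\gamma\ge0$. There are scalar fields $0=\gamma_0\le\gamma_1\le\dots\le\gamma_{4J-1}$ such that $M_k=M(\gamma_k)$ satisfies*
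$$
M_{k+1}\preceq M_k+\tfrac14I\quad(0\le k\le4J-2),\qquad M_{4J-1}\succeq\tfrac34I,
$$
*and $\gamma_k\not\equiv0$ for $k\ge1$.*

*Proof.* Both $e^{-t(L+\gamma)}$ and $X\mapsto e^{-t\Gamma}Xe^{-t\Gamma}$ preserve positive semidefinite fields. By the Lie product formula, so do $e^{-t\mathcal L_\gamma}$ and $\mathcal L_\gamma^{-1}=\int_0^\infty e^{-t\mathcal L_\gamma}dt$. Hence $M(\gamma)\succeq0$. The identities
$$
\mathcal L_\gamma(I-M(\gamma))=2\Gamma,\qquad
\mathcal L_\gamma(M(\gamma)-M(\gamma'))=(\gamma-\gamma')(I-M(\gamma'))
$$
show that $M(\gamma)\preceq I$ and that $M(\gamma)$ is nondecreasing in $\gamma$. Taking the trace of the first identity gives

$$
(L+\gamma)\operatorname{tr}(I-M(\gamma))=2\operatorname{tr}(\Gamma M(\gamma)). \tag{3.8}
$$

Fix $0<r<J$ and define

$$
\gamma^{(0)}=\tfrac2r\operatorname{tr}\Gamma,\qquad \gamma^{(i+1)}=\tfrac2r\operatorname{tr}\big(\Gamma M(\gamma^{(i)})\big). \tag{3.9}
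$$

By monotonicity and induction, $\gamma^{(i)}$ is nonincreasing in both $i$ and $r$. Let $\gamma$ be its limit as $i\to\infty$.

No iterate vanishes identically. This holds for $\gamma^{(0)}$ because $A$ is definite. If $\gamma^{(i)}\not\equiv0$ and $\gamma^{(i+1)}\equiv0$, then (3.8) gives $M(\gamma^{(i)})=I$, so $\gamma^{(i+1)}=\gamma^{(0)}$, a contradiction.

By (3.8) and (2.1),
$$
\operatorname{tr}(I-M(\gamma^{(i)}))=r(L+\gamma^{(i)})^{-1}\gamma^{(i+1)}\le r .
$$
In the limit, $\operatorname{tr}M(\gamma)\ge J-r>0$, so $\gamma\not\equiv0$. Since $\gamma$ is a fixed point of (3.9), equations (3.8) and (2.1) give $\operatorname{tr}(I-M(\gamma))=r$ at every node.

Let $\gamma_k$ be this limit for $r=J-k/4$. Then $M_{k+1}-M_k$ and $I-M_{4J-1}$ are positive semidefinite with trace $1/4$, which proves the claim. ∎

The next lemma shows that multiplication by $M$ is accretive in the energy inner product. Its Cayley transform is therefore a contraction.

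**Lemma 3.6.** *Let $M=M(\gamma)$ and $R=(I-M)(I+M)^{-1}$. Then, for all $p$,*

$$
A[Rp]+\gamma[Rp]\le A[p],\qquad (\gamma(I-M))[p]\le2A[p]. \tag{3.10}
$$

*If $g(t)=2t/(1+t)$ or $g(t)=\min(2t,1)$, then*

$$
A[g(M)w]\le40J\,(L+\gamma)[w]. \tag{3.11}
$$

*Proof.* By (2.2) and (3.7), every vector field $v$ satisfies
$$
A[v,Mv]=\sum_ec_e\,\delta v\cdot\bar M\delta v+\tfrac12(LM+\Gamma M+M\Gamma)[v]\ge\tfrac12(\gamma(I-M))[v].
$$
Take $v=(I+M)^{-1}p$, so that $p=v+Mv$ and $Rp=v-Mv$. Then
$$
A[p]-A[Rp]=4A[v,Mv]\ge2\big(\gamma(I-M)(I+M)^{-2}\big)[p].
$$
The matrix $(I-M)(I+M)^{-2}$ dominates both $R^2$ and $(I-M)/4$. This proves (3.10).

By (3.7),
$$
\operatorname{tr}(M\,LM)+2\operatorname{tr}(M\Gamma M)=\gamma\operatorname{tr}(M-M^2)\le J\gamma .
$$
Hence (3.11) is Lemma 2.3(iii) with $\Lambda=\Gamma$, $r=J$ and $\ell=2$. ∎

*Proof of Theorem 3.3(b).* Put $q=4J-1$ and take the fields of Lemma 3.5. Define
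$$
H_k=L+\gamma_k,\qquad R_k=(I-M_k)(I+M_k)^{-1},\qquad T_k=I-R_k=2M_k(I+M_k)^{-1},
$$
and let $F_k=g(M_k)$ with $g(t)=\min(2t,1)$. Set $T_{q+1}=I$. The preconditioner is

$$
B=\sum_{k=1}^q\Big(T_kH_k^{-1}T_k+(T_{k+1}F_k)H_k^{-1}(T_{k+1}F_k)^T\Big). \tag{3.12}
$$

It has $2q<8J$ terms. By (3.10), $A[T_kv]\le4A[v]$. With (3.11), this gives

$$
A[T_kw]\le40JH_k[w],\qquad A[T_{k+1}F_kw]\le160JH_k[w]. \tag{3.13}
$$

To decompose a given $p$, define
$$
p^0=p,\qquad p^k=R_kp^{k-1},\qquad v^k=p^k-F_kp^k .
$$
By (3.10), $A[p^k]\le A[p]$ and $H_k[p^k]\le A[p]$ for every $k$. Telescoping gives $p=\sum_{k=0}^qT_{k+1}p^k$. Since $F_0=0$ and $F_q=I$, this can be written as

$$
p=\sum_{k=1}^q\big(T_kv^{k-1}+T_{k+1}F_kp^k\big). \tag{3.14}
$$

It remains to bound $H_{k+1}[v^k]$ for $k<q$. By (3.11),
$$
A[v^k]\le2A[p^k]+80JH_k[p^k]\le82JA[p].
$$
At each node, $v^k$ lies in the span of the eigenvectors of $M_k$ with eigenvalue below $1/2$. Lemma 3.5 therefore gives $v^k\cdot M_{k+1}v^k\le\frac34|v^k|^2$. By the second inequality in (3.10),
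$$
\gamma_{k+1}[v^k]\le4\big(\gamma_{k+1}(I-M_{k+1})\big)[v^k]\le8A[v^k].
$$
Thus $H_{k+1}[v^k]\le9A[v^k]\le738JA[p]$.

The decomposition (3.14) is therefore stable with $C_0\le CJ^2$, and (3.13) gives $\sum_k\omega_k\le800J^2$. Lemma 2.2 completes the proof. ∎

### 3.4. The dependence on the conductivities is optimal

One would like to remove $\rho$ from Theorem 3.3. This is impossible for congruence preconditioners, even when the $G_a$ are arbitrary dense matrices.

**Theorem 3.7.** *Let $J=2$, $\tau=1$, $m\ge1$ and $\rho\ge1$. There are a uniform mesh of a cube, scalar conductivities satisfying (1.2), and an exchange coefficient, such that the following holds for piecewise linear elements. If $\Xi=E+\Xi_0$ with $0\preceq\Xi_0\preceq2I$, then every congruence preconditioner $B$ of length $m$ satisfies*
$$
\kappa(BA_P)\ge\frac{\rho}{Cm^4}.
$$

*Proof.* We build $n=m+1$ highly conductive channels, any two of which pass through a common node in different networks.

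Divide $\Omega=(0,2n+1)^d$ into unit cubes, and each cube into $d!$ simplices in the standard way. For $1\le i\le n$, let
$$
\omega_i^1=[1,2n]\times[2i-1,2i]\times[1,2]^{d-2},\qquad
\omega_i^2=[2i-1,2i]\times[1,2n]\times[1,2]^{d-2}.
$$
For $l=1,2$, set $K_l=\rho$ on $\bigcup_i\omega^l_i$ and $K_l=1$ elsewhere. Set $\xi_{12}=\rho$ on $\bigcup_i(\omega_i^1\cap\omega_i^2)$ and $\xi_{12}=0$ elsewhere. Then (1.2) holds with $\mathbb K=\mathbb I$ and $k_1=k_2=1$.

Choose nodes $z_{ij}\in\omega_i^1\cap\omega_j^2$, and define the functionals $\ell_i(p)=p_1(z_{ii})$. Scale $B$ so that $A_P^{-1}\preceq B\preceq\kappa A_P^{-1}$, and recall that $A_P^{-1}[\ell]=\sup_p\ell(p)^2/A_P[p]$.

Let $t\in\mathbb R^n$ be a unit vector. Define $p$ by setting $p_l=t_i$ at the nodes of $\omega_i^l$ and $p_l=0$ at all other nodes. Every term with coefficient $\rho$ vanishes on this $p$, so $A_P[p]\le Cn$. Since $\sum_it_i\ell_i(p)=1$,

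$$
B\Big[\sum_it_i\ell_i\Big]\ge\frac1{Cn}. \tag{3.15}
$$

Next, join $z_{ij}$ to $z_{ii}$ by a path of $O(n)$ edges in $\omega_i^1$, and to $z_{jj}$ by such a path in $\omega_j^2$. The Cauchy–Schwarz inequality along these paths, together with the exchange term on $\omega_j^1\cap\omega_j^2$, gives for all $p$

$$
|p_1(z_{ij})-\ell_i(p)|^2+|p_2(z_{ij})-\ell_j(p)|^2\le Cn\rho^{-1}A_P[p]. \tag{3.16}
$$

Put $Y_a=G_a^{1/2}\theta_a^T$, so that $B[\ell]=\sum_a|Y_a\ell|^2$. The map $Y_a$ sends the two functionals $p\mapsto p_1(z)$ and $p\mapsto p_2(z)$ to multiples of the same column of $G_a^{1/2}$. Let $y_i^a=Y_a\ell_i$. By (3.16), for all $i,j,a$, the vectors $y_i^a$ and $y_j^a$ lie within distance
$$
\zeta=(Cn\kappa/\rho)^{1/2}
$$
of a common line through the origin.

Fix $a$, and let $y_i^a$ be the longest of the $n$ vectors. The sine of the angle between lines satisfies the triangle inequality. Hence, for $y_j^a\ne0$,
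$$
\operatorname{dist}(y_j^a,\mathbb Ry_i^a)\le|y_j^a|\Big(\frac\zeta{|y_j^a|}+\frac\zeta{|y_i^a|}\Big)\le2\zeta .
$$
So there is $b^a\in\mathbb R^n$ with $|y_j^a-b^a_jy_i^a|\le2\zeta$ for all $j$.

Because $n>m$, some unit vector $t$ is orthogonal to $b^1,\dots,b^m$. For this $t$,
$$
B\Big[\sum_jt_j\ell_j\Big]=\sum_a\Big|\sum_jt_jy_j^a\Big|^2\le4mn\zeta^2 .
$$
Comparison with (3.15) gives $\kappa\ge\rho/(Cmn^3)$. ∎

## 4. Preconditioning the MPET equations via spatially varying congruence

### 4.1. The time-discrete total pressure formulation

Let $p_0=\lambda\operatorname{div}u-\alpha\cdot p$ be the total pressure. Let $V\subset H^1(\Omega;\mathbb R^d)$ and $Q_0\subset L^2(\Omega)$ be closed subspaces. An implicit Euler step of length $\tau$ for (1.1) leads, as in [11], to the symmetric operator on $V\times(Q_0\times Q)$

$$
\mathcal A=\begin{pmatrix}A_u&B_0^*\\B_0&-\mathcal C\end{pmatrix}. \tag{4.1}
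$$

Its blocks are given by $A_u[u]=\|\varepsilon(u)\|_{2\mu}^2$, by $\langle B_0u,(p_0,p)\rangle=\int_\Omega p_0\operatorname{div}u$, and by
$$
\mathcal C[(p_0,p)]=\|p_0+\alpha\cdot p\|^2_{1/\lambda}+A_0[p].
$$
Here $A_0$ is the operator (3.1) with $\Xi=S+\tau E$.

Put $\nu=2\mu/d$. We assume that $A_u$ is coercive on $V$ and that
$$
\beta=\inf_{q_0\in Q_0}\sup_{v\in V}\frac{\int_\Omega q_0\operatorname{div}v}{A_u[v]^{1/2}\|q_0\|_{1/\nu}}>0 .
$$
Since $|\operatorname{div}v|^2\le d|\varepsilon(v)|^2$, we have $\beta\le1$. For constant $\mu$, this is the usual parameter-free Stokes constant $\beta_1$ of the pair $V\times Q_0$. In general, $\beta^2\ge\beta_1^2\min\mu/\max\mu$.

### 4.2. Change of variables

From now on, $A_P$ is the operator (3.1) with

$$
\Xi=S+\tau E+\frac{\alpha\alpha^T}{\lambda+\nu}. \tag{4.2}
$$

The last term is of the kind used to stabilize fixed-stress splittings; compare [10].

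Let $\omega=\nu^{-1}+\lambda^{-1}$ and $\vartheta=\nu/(\lambda+\nu)$. Let $M_\omega$ be the $\omega$-weighted mass operator on $Q_0$, and let $\pi$ be the corresponding orthogonal projection onto $Q_0$. For a preconditioner $B_P$ of $A_P$, define

$$
\mathcal U(u,\hat p_0,p)=\big(u,\hat p_0-\pi(\vartheta\,\alpha\cdot p),p\big),\qquad
\mathcal B=\mathcal U\operatorname{diag}(A_u^{-1},M_\omega^{-1},B_P)\,\mathcal U^*. \tag{4.3}
$$

Set $\eta=0$ if $\vartheta\,\alpha\cdot p\in Q_0$ for all $p\in Q$, and $\eta=\max(\nu/\lambda)$ otherwise. In particular, $\eta=0$ in each of the following cases:

- $Q_0$ contains the discontinuous piecewise polynomials of the degree of $W$;
- $W\subset Q_0$, and $\alpha$ and $\lambda/\mu$ are constant.

For any choice of spaces, the assumption $2\mu\le M_0\lambda$ of [11] gives $\eta\le M_0/d$.

### 4.3. Preconditioning of the transformed system

The next lemma uses a norm of the type in [4, 6] and the classical eigenvalue argument for stabilized saddle point problems [12]. It also holds for $W=H^1_0(\Omega)$. Let $\varphi=(1+\sqrt5)/2$.

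**Lemma 4.1.** *If the spectrum of $B_PA_P$ lies in $[c_-,c_+]$, where $0<c_-\le1\le c_+$, then*
$$
\kappa(\mathcal B\mathcal A)\le\varphi^2\beta^{-2}(1+\eta)\,c_+/c_- .
$$

*Proof.* For $y=(p_0,p)$, put $Y[y]=\|p_0\|_{1/\nu}^2+\mathcal C[y]$, and let $\mathcal D=\operatorname{diag}(A_u,Y)$. We first locate the spectrum of $\mathcal D^{-1}\mathcal A$.

If $Y[y]=1$, then $t=\mathcal C[y]$ and $s=(B_0A_u^{-1}B_0^*)[y]$ satisfy

$$
0\le t\le1,\qquad \beta^2(1-t)\le s\le1-t. \tag{4.4}
$$

For real $\chi\ne1$, eliminate $u$ from $\mathcal A-\chi\mathcal D$. The quadratic form of the Schur complement at $y$ is $h(\chi)/(1-\chi)$, where
$$
h(\chi)=(\chi-1)(\chi+t)-s .
$$
By (4.4), $h(-1)\ge0$, $h(1)\le0$ and $h(\varphi)\ge0$. For $\chi_0=\beta^2/\varphi$ we have $\chi_0(1+\chi_0)\le\beta^2$, and so
$$
h(-\chi_0)\le\beta^2-t-\beta^2(1-t)\le0 .
$$
Both roots of $h$ therefore lie in

$$
[-1,-\beta^2/\varphi]\cup[1,\varphi]. \tag{4.5}
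$$

For $\chi$ outside (4.5), $h(\chi)$ does not vanish on the compact connected set of pairs $(s,t)$ satisfying (4.4). The Schur complement is then uniformly definite. Hence (4.5) contains the spectrum of $\mathcal D^{-1}\mathcal A$.

Next, completing the square pointwise gives
$$
\frac{p_0^2}\nu+\frac{(p_0+\alpha\cdot p)^2}\lambda=\omega(p_0+\vartheta\,\alpha\cdot p)^2+\frac{(\alpha\cdot p)^2}{\lambda+\nu}.
$$
With $\hat p_0=p_0+\pi(\vartheta\,\alpha\cdot p)$, it follows that
$$
Y[y]=\|\hat p_0\|_\omega^2+A_P[p]+\|(I-\pi)(\vartheta\,\alpha\cdot p)\|_\omega^2 .
$$
The last term is at most $\eta A_P[p]$, because $\omega\vartheta^2=(\nu/\lambda)(\lambda+\nu)^{-1}$. Therefore
$$
c_-\mathcal B^{-1}\preceq\mathcal D\preceq(1+\eta)c_+\mathcal B^{-1}.
$$
In the norm defined by $\mathcal B^{-1}$, the continuity constant of $\mathcal A$ is thus at most $\varphi(1+\eta)c_+$, and its inf-sup constant is at least $c_-\beta^2/\varphi$. ∎

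Combining Lemma 3.1, Theorem 3.3 and Lemma 4.1 gives the main result.

**Theorem 4.2.** *Let the coefficients of (1.1) be arbitrary and cellwise constant, and let $\rho$ be as in (1.2). Let $\mathcal B$ be given by (4.3), with $B_P$ from Theorem 3.3. Then*
$$
\kappa(\mathcal B\mathcal A)\le C(J)\,\frac{\sigma(1+\eta)}{\beta^2}\,\rho .
$$
*Construction (a) uses at most $J^2$ scalar solves and has $C(J)=(CJ)^{8J}$. Construction (b) uses at most $8J^2$ scalar solves and has $C(J)=CJ^4$. There is no further dependence on the mesh, the time step or the material parameters.*

Besides the scalar solves, an application of $\mathcal B$ needs one solve with $A_u$ and three with $M_\omega$. Each diagonal block in (4.3), and each scalar solve in $B_P$, may be replaced by a spectrally equivalent operator. The bound then changes only by the equivalence constants.

**Corollary 4.3.** *Suppose that the parameters are constant, the $K_j$ are scalar, and $W\subset Q_0$, as for Taylor–Hood elements or the undiscretized spaces. Then $B_P=A_P^{-1}$ is applied by $J$ scalar solves, and*
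$$
\kappa(\mathcal B\mathcal A)\le\varphi^2/\beta_1^2<2.62/\beta_1^2
$$
*for all $J$ and all parameter values.*

*Proof.* As in [11], choose a constant matrix that diagonalizes $\operatorname{diag}(K_j)$ and $\Xi$ simultaneously by congruence. It splits $A_P$ into $J$ scalar operators. Apply Lemma 4.1 with $\eta=0$ and $c_\pm=1$. ∎

**Remark 4.4.** The factor $\rho$ in Theorem 4.2 is also unavoidable. Take the coefficients of Theorem 3.7, with $s_j=\mu=\lambda=1$ and $\alpha_j=1/2$. Let $\mathcal B$ be a positive multiple of (4.3), with any congruence preconditioner of length $m$ as its pressure block $B_P$. Choose the multiple so that the eigenvalues of $\mathcal B\mathcal A$ have moduli in $[1,\kappa]$.

Testing $\mathcal A$ with $\mathcal U(0,0,p)$ gives $A_0\preceq\kappa B_P^{-1}$. Testing $\mathcal A^{-1}$ with $(0,0,g)$ gives $S_P^{-1}\preceq B_P$, where $-S_P$ is the Schur complement of $\mathcal A$ on $Q$. Moreover, $S_P[p]\le\mathcal C[(0,p)]\le\frac32A_0[p]$ and $A_0\preceq A_P\preceq\frac32A_0$. Hence $\kappa(B_PA_P)\le\frac94\kappa$, and Theorem 3.7 gives $\kappa\ge\rho/(Cm^4)$.

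## 5. Conclusions

Preconditioning by congruence extends to heterogeneous MPET problems once the change of variables is allowed to be redundant and to vary in space. The exchange, storage and Biot–Willis coefficients, and any conductivity profile common to the networks, may then jump arbitrarily between cells. For fixed $J\ge2$ and a fixed number $m\ge J^2$ of scalar solves, the best worst-case condition number for the pressure block is of order exactly $\rho$.

Several questions remain. Construction (a) has a finite set-up, but our bound for it grows rapidly with $J$. Construction (b) has a polynomial bound, but we have not estimated the cost of the iteration (3.9), which involves coupled solves. We do not know whether the factor $J^4$ can be replaced by a constant. Contrast in $\mu$ enters through $\beta$, and Theorem 3.7 does not cover preconditioners outside Definition 2.1. Finally, the constants have not been optimized, and the constructions have not been tested numerically.

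## Appendix A. Proof of Lemma 2.3

Expanding the square gives $\frac12L(\|X\|_F^2)=\operatorname{tr}(X\,LX)-\operatorname{tr}\mathcal E(X)$. Hence
$$
z\le r\gamma-\tfrac12L(\|X\|_F^2).
$$
Multiply by $|w|^2$ and sum over the nodes. On each edge, $|\delta(\|X\|_F^2)|\le2\sqrt r\,\|\delta X\|_F$ and $\delta(|w|^2)=2\bar w\cdot\delta w$. By (2.3),
$$
z[w]\le r\gamma[w]+2\sqrt r\sum_ec_e\|\delta X\|_F|\bar w||\delta w|
\le r\gamma[w]+\tfrac12z[w]+2rL[w].
$$
This proves (i).

Let $X_1$ and $X_2$ be symmetric matrices with orthonormal eigenpairs $(a_i,u_i)$ and $(b_j,v_j)$, and with spectra in $[0,1]$. Then

$$
\|f(X_1)-f(X_2)\|_F^2=\sum_{i,j}(f(a_i)-f(b_j))^2(u_i\cdot v_j)^2\le\operatorname{Lip}(f)^2\,\|X_1-X_2\|_F^2. \tag{A.1}
$$

Thus $\mathcal E(f(X))\preceq\ell^2(\operatorname{tr}\mathcal E(X))I$, and (2.4) gives
$$
L[f(X)w]\le2\ell^2L[w]+2\ell^2(\operatorname{tr}\mathcal E(X))[w].
$$
Adding $\gamma[f(X)w]\le\ell^2\gamma[w]$ and using (i) proves (ii).

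If $f(0)=0$, then $f(X)^2\preceq\ell^2X^2$, so $\Lambda[f(X)w]\le\ell^2(\operatorname{tr}(X\Lambda X))[w]$. Adding this inequality instead and using (i) proves (iii). ∎
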